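# The quantum superconnection of an obstructed background and its special coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Terilla and Tradler attached a flat quantum superconnection to a quantum background with smooth moduli space. We remove the smoothness hypothesis and prove that the superconnection is a quasi-isomorphism invariant. We then construct special coordinates for every finite background. If $\hbar^\nu$ kills the torsion of the Dirac module, the whole superconnection matrix is, apart from an explicit constant matrix, polynomial in $\hbar$ of degree at most $\max(\nu-1,0)$. This bound is optimal. In the smooth case we prove their conjecture that the superconnection can be made independent of $\hbar$. Finally, we show that the superconnection does not determine the background, contrary to their expectation, but that a hypercommutative refinement of it does.

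## 1. Introduction

### 1.1 Setting

Let $k$ have characteristic zero and put $\Lambda=k[[\hbar]]$. We use Koszul signs and complete degreewise.

A *background* $B=(P,m,N,\varphi)$ [PTT] consists of a graded $\Lambda$-algebra $P$ with $P/\hbar P$ commutative, an element $m\in P^1$ with $m^2=0$, a $P$-module $N$, and $\varphi\in N^0$ with $m\varphi=0$. The modules $P$ and $N$ are $\hbar$-torsion-free. This covers the free and the topologically free cases.

We read the master equation in the cyclic module $C=P\varphi$. This is no change when $N/C$ is torsion-free, as in the examples of [PTT]. We also complete $P$ and $C$ $\hbar$-adically, which does not affect Artin coefficients.

As in [PTT, Proposition 3.2], the differential on $C$ is $Q=m/\hbar$, that is, $Q(a\varphi)=\hbar^{-1}[m,a]\varphi$. Then $V=C/\hbar C$ is a commutative dg algebra. Put $H=H(V)$, and let $D=H(C)$ be the *Dirac module*. Throughout, $B$ is *finite*: $\dim H<\infty$.

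A morphism of backgrounds gives an algebra map $\sigma:P\to P'$ and a compatible chain map $\chi:C\to C'$ preserving the vacua. It is a *quasi-isomorphism* if it is an isomorphism on $H$. By Proposition 5 this agrees with the definition in [PTT].

A *minimal solution* consists of:

- a graded ring $R=\Lambda[[t^1,\dots,t^r]]$, with ideal $\mathfrak n=(t^1,\dots,t^r)$;
- a $\Lambda$-linear differential $\delta$ on $R$ with $\delta\mathfrak n\subset\hbar\mathfrak n+\mathfrak n^2$;
- a degree zero $\Pi\in P[[t]]$ without constant term.

We require that $\Pi\varphi\equiv\sum t^av_a$ modulo $(\hbar,\mathfrak n^2)$, where the classes $e_a=[v_a]$ form a basis of $H$, and that
$$(Q+\delta)\Psi=0,\qquad \Psi=U\varphi,\qquad U=e^{\Pi/\hbar}.$$
Our $\Pi$ and $\delta$ are the negatives of those in [PTT]. The background is *smooth formal* if $\delta=0$. We write $t=\sum t^ae_a$ and $\delta t=\sum\delta(t^a)e_a$.

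### 1.2 Previous results

The main construction of [PTT, Theorems 4.4 and 4.5] is a flat superconnection $\hbar d+A^1+A^2+\cdots$ for smooth formal $B$. Its authors pose the obstructed case as a problem (§7). They conjecture that in special coordinates the superconnection does not depend on $\hbar$ and gives a minimal homotopy Frobenius structure (§6.5). They also suspect that it determines $B$ up to quasi-isomorphism (§1).

The strongest related results I know are the following.

- **Smoothness.** Terilla [T] proved for differential BV algebras that smoothness is equivalent to degeneration of the $\hbar$-adic spectral sequence, and announced the extension to backgrounds. See also [KKP]. The obstruction differential $\kappa$ used below appears in [STT] and [P1].
- **The one-form part.** Barannikov [Ba] and Park [P1, P2] constructed coordinates in which $A^1$ is independent of $\hbar$, for BV-type algebras satisfying degeneration. The recent work [W] also assumes degeneration. Park [P2] additionally studies correlators when $\kappa\ne0$.
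- **Higher operations.** For BV algebras with degeneration data, homotopy hypercommutative structures that recover the algebra were constructed in [DV] and [KMS]. See also [Lo].
- **Obstructed moduli.** Merkulov [Me] constructed a homotopy commutative product on the tangent complex of the obstructed moduli space of a Gerstenhaber algebra. This is a classical structure, without $\hbar$.

### 1.3 New results

Let $\Omega=\Lambda[[t,dt]]$, and let $\Omega^+$ be the ideal generated by the $dt^a$. Extend $\delta$ to $\Omega$ so that it anticommutes with $d$. Identify $e_a$ with $\partial_a=\partial/\partial t^a$, and put
$$\mathbf d=\delta+\hbar d,\qquad \mathcal T=\Omega\otimes_R\operatorname{Der}_\Lambda R=\Omega\otimes H,\qquad \theta=\sum dt^a\,e_a .$$
At chain level put
$$L=U\cdot C[[t,dt]]\subset C[\hbar^{-1}][[t,dt]],\qquad \mathcal D=Q+\mathbf d,\qquad \Theta=\hbar\, d\Psi=\mathcal D\Psi .$$
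We show in §3 that $\mathcal D$ preserves $L$.

**Definition.** A *quantum superconnection* for $\Pi$ is an operator $\nabla=\mathbf d+A$ on $\mathcal T$, together with an $\Omega$-linear homotopy equivalence $\Phi:(\mathcal T,\nabla)\to(L,\mathcal D)$, such that
$$\nabla^2=0,\qquad\nabla\theta=0,\qquad\Phi\theta=\Theta .$$
Here $A=A^0+A^1+\cdots$ has total degree one, and $A^n$ is a matrix of $n$-forms.

The condition $\nabla\theta=0$ is torsion-freeness. For $\delta=0$, the equation $\mathcal D\Phi=\Phi\nabla$, sorted by form degree, is the recursion of [PTT, Theorem 4.4] in our sign conventions and with differential $Q$.

**Theorem 1.** *Every minimal solution of every finite background has a quantum superconnection. It satisfies $A^0e_a=[\delta,\partial_a]$ and $\Phi^0e_a=\hbar\partial_a\Psi$. Up to changes of coordinates and gauge transformations fixing $\theta$, the triple $(R,\delta,\nabla)$ is independent of all choices and invariant under quasi-isomorphisms.*

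Write $D\cong\Lambda^f\oplus\bigoplus_j\Lambda/\hbar^{n_j}$ with all $n_j\geq 1$. Put $\nu=\max n_j$ and $\rho=\min n_j$. If there is no torsion, put $\nu=0$ and $\rho=\infty$.

**Theorem 2 (special coordinates).** *Every finite background has a minimal solution and a quantum superconnection with the following properties. Here $\kappa$ is a matrix, constant in $t$, whose nonzero entries are the $\hbar^{n_j}$.*

*(a) The series $\delta t+\kappa t$ has order at least two in $t$ and is polynomial in $\hbar$ of degree at most $\nu-1$.*

*(b) The matrix $A-\kappa$ is polynomial in $\hbar$ of degree at most $\max(\nu-1,0)$.*

*(c) We have $\delta t^a\in(\hbar,t)^{\rho+1}$. In particular, the classical obstructions $\delta|_{\hbar=0}$ vanish through order $\rho$.*

*For each $n\ge1$ there is a background with $\nu=\rho=n$ for which no minimal solution improves any of these bounds.*

The bounds are uniform in the order in $t$ and in the form degree. If $\nu\le1$, all $A^n$ with $n\geq1$ are independent of $\hbar$, even though the moduli space may be obstructed. The case $\nu=0$ of (a) recovers Terilla's criterion.

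The next theorem proves the special coordinates conjecture for the exact construction used in [PTT].

A *unital dg hypercommutative algebra* is a complex $W$ with a cocycle $e$ and symmetric degree zero operations $\mu_n$, $n\ge2$, subject to two conditions. The differential is a derivation of each $\mu_n$. For $F(\tau)=\sum\mu_n(\tau,\dots,\tau)/n!$, the product $v\circ_\tau w=F''(\tau)(v,w)$ is associative with unit $e$.

**Theorem 3.** *Let $B$ be smooth formal. There are a versal solution $\Pi$ and a Hodge decomposition of $C_\Pi=U\cdot C[[t]]$ for which every $A^n$ constructed in [PTT] is independent of $\hbar$. Hence $dA=0$ and $A\cdot A=0$.*

*More precisely, the product of $V$ extends to a unital dg hypercommutative structure such that, for a contraction $(i,p,h)$ of $V$ onto $H$,*
$$A^n=(-1)^{n-1}p\,\omega(h\omega)^{n-1}i,\qquad \omega=\sum_{j\ge0}\frac1{j!}\,\mu_{j+2}(it,\dots,it,i\theta,-).\tag{1}$$

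Homotopy transfer gives $H$ a minimal homotopy hypercommutative structure, whose operations are sums over trees with $h$ on the inner edges [LV, §10.3]. Formula (1) identifies the superconnection with the part coming from trees whose vertices form a chain.

**Theorem 4.** *(a) There are two smooth formal backgrounds with the same superconnection that are not connected by any zigzag of quasi-isomorphisms.*

*(b) If the unital dg hypercommutative algebras that §5 assigns to two smooth formal backgrounds are connected by quasi-isomorphisms, then so are the backgrounds.*

To my knowledge Theorems 1, 2 and 4(a), and the statement about the $A^n$ with $n\ge2$ in Theorem 3, are new even for BV algebras. The hypercommutative structure and Theorem 4(b) extend results of [DV, KMS] to backgrounds, where $C$ has no product.

The normalization by polar parts in $\hbar$ is Barannikov's idea [Ba] and also underlies Park's quantum coordinates. We apply it to matrices of differential forms, and at chain level.

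## 2. Minimal solutions

This section proves [PTT, Theorem 3.4] in the precise form we need, by the Kuranishi method. The gauge action is that of Manetti [Ma].

A *contraction* of $(X,Q)$ onto $(Y,\kappa)$ consists of chain maps $i,p$ and a homotopy $h$ with
$$pi=1,\qquad 1-ip=Qh+hQ,\qquad hi=0,\quad ph=0,\quad h^2=0.$$
We use the perturbation lemma [Cr]. Suppose $(Q+\alpha)^2=0$ and $\alpha$ raises a complete filtration preserved by the data. Then $(1+h\alpha)^{-1}i$, $p(1+\alpha h)^{-1}$ and $(1+h\alpha)^{-1}h$ form a contraction of $(X,Q+\alpha)$ onto $(Y,\kappa+p\alpha(1+h\alpha)^{-1}i)$.

Since $C\cong V[[\hbar]]$ as a module, this gives a $\Lambda$-linear contraction $(i,p,h)$ of $C$ onto $(H[[\hbar]],\kappa)$, with $\kappa\equiv0$ modulo $\hbar$. By Smith normal form, we may choose the basis so that this complex is a sum of copies of $\Lambda$ and of the complexes $\hbar^{n_j}:\Lambda\to\Lambda$.

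Let $I$ be the annihilator of $\varphi$. Choose a $\Lambda$-linear section $s:C\to P$, so that $P=I\oplus sC$. With bracket $\hbar^{-1}[\,,]$ and differential $\hbar^{-1}[m,-]$, $P$ is a dg Lie algebra. The left ideal $I$ is a dg Lie subalgebra, because $m\in I$ and $P/I$ is torsion-free. Write $\operatorname{ad}$ for this bracket and $*$ for its Baker–Campbell–Hausdorff product.

Let $O$ be a commutative dg $\Lambda$-algebra with a nilpotent dg ideal $\mathfrak a$, and put $d_P=\hbar^{-1}[m,-]+d_O$. For $\pi\in(P\otimes\mathfrak a)^0$ the master equation is
$$y(\pi)\varphi=0,\qquad y(\pi)=\sum_{j\ge0}\frac{(-\operatorname{ad}\pi)^j}{(j+1)!}\,d_P\pi .$$
Over $R$ we have $y(\Pi)=U^{-1}mU-m+\hbar U^{-1}\delta U$, so
$$\hbar(Q+\delta)\Psi=U\,y(\Pi)\varphi.\tag{2}$$
For $\pi=sx$, write $y(sx)\varphi=(Q+d_O)x+\mathcal N(x,d_Ox)$. The series $\mathcal N$ is at least quadratic and does not depend on $O$.

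For $b\in(P\otimes\mathfrak a)^{-1}$ and $c\in(I\otimes\mathfrak a)^0$, consider the *gauge move*
$$\pi\longmapsto(d_Pb)*\pi*c.\tag{3}$$
The standard identity $y(\pi_1*\pi_2)=e^{-\operatorname{ad}\pi_2}y(\pi_1)+y(\pi_2)$ shows that it preserves solutions, since $y(d_Pb)=0$ and $y(c)\in I\otimes\mathfrak a$. Using $(ub,uc)$ over $O[u,du]$ shows that it preserves homotopy classes.

**Proposition 5.** *There is a minimal solution with $\Pi\varphi\equiv it$ modulo $\mathfrak n^2$. Every other minimal solution is carried by a gauge move to the image of this one under a change of coordinates preserving $\mathfrak n$. Every minimal solution homotopy represents $\mathbf{QFT}_B$.*

*Proof. Existence.* The equations
$$x=it-h\mathcal N(x,\delta x),\qquad\delta t=-\kappa t-p\mathcal N(x,\delta x)$$
determine $x$ and a derivation $\delta$ recursively in the order in $t$. We have $px=t$ and $hx=0$. Put $\Pi=sx$ and $E=y(\Pi)\varphi$. The equations give $pE=0$ and $hE=0$.

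By (2), $\hbar\delta^2\Psi=(Q+\delta)(UE)$. Suppose $E$ and $\delta^2t$ have order at least $n$. The order $n$ part of this identity is
$$i(\delta^2t)_n=(Q+\delta_1)E_n,$$
where $\delta_1$ is the linear part of $\delta$. Applying $p$ gives $(\delta^2t)_n=0$. Applying $h$ gives $0=hQE_n=E_n$. By induction, $E=0$ and $\delta^2=0$.

*Gauge fixing.* Let $\pi$ be a solution over $(O,\mathfrak a)$. We seek $b=sz$, with $z\in hC\otimes\mathfrak a$, and $c$ such that (3) has the form $sx'$ with $hx'=0$. Since $h((d_Pb)\varphi)=z$, the conditions read
$$z=-h\big((\pi+\text{brackets})\varphi\big),\qquad c=-\operatorname{pr}_I(\pi+d_Pb+\text{brackets}).$$
Brackets raise the $\mathfrak a$-adic filtration. So there is a unique solution $(z,c)$, and it is natural in $(O,\mathfrak a)$.

Put $\tau=px'$ and $w=d_Ox'$. The master equation and $hx'=0$ give
$$x'=i\tau-h\mathcal N(x',w),\qquad w=-Qx'-\mathcal N(x',w).$$
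By nilpotence, $\tau$ determines the pair $(x',w)$. The pair $(x,\delta x)$ satisfies the same system with $\tau=t$. Hence the algebra map $f_\pi:R\to O$, $t\mapsto\tau$, sends $(x,\delta x)$ to $(x',w)$. Applying $p$ shows that $f_\pi$ commutes with the differentials.

*Conclusion.* Thus $\pi$ is gauge equivalent to $f_\pi(\Pi)$, and $f_\pi=f$ if $\pi=f(\Pi)$. By naturality, $\pi\mapsto f_\pi$ preserves homotopies. So $f\mapsto f(\Pi)$ is a bijection on homotopy classes.

For another minimal solution $(R',\delta',\Pi')$, apply this modulo the powers of $\mathfrak n'$ and pass to the limit. The linear part of $f_{\Pi'}$ is invertible modulo $\hbar$, because a gauge move changes the $v_a$ by coboundaries. So $f_{\Pi'}$ is an isomorphism. ∎

## 3. Proof of Theorem 1

### The complex $L$

Conjugation by $U$ is $e^{\pm\operatorname{ad}\Pi}$ and preserves $P[[t,dt]]$. So $L$ is a $P[[t,dt]]$-module. Moreover,
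$$U^{-1}\mathcal DU=Q+\mathbf d+\alpha,\qquad \alpha=\hbar^{-1}y(\Pi)+\sum_{j\ge0}\frac{(-\operatorname{ad}\Pi)^j}{(j+1)!}\,d\Pi .\tag{4}$$
The last sum is $\hbar U^{-1}dU$.

The master equation says that $y(\Pi)\in I[[t]]$. Every $y\in I$ maps $C$ into $\hbar C$, since $ya\varphi=[y,a]\varphi$. Therefore $\alpha$ is an $\Omega$-linear operator on $C[[t,dt]]$ that raises the order in $(t,dt)$. In particular $\mathcal DL\subset L$, and $\Theta$ is a cocycle in $\Omega^+L$.

### Existence

Extend $(i,p,h)$ $\Omega$-linearly to a contraction of $(C[[t,dt]],Q+\mathbf d)$ onto $(\mathcal T,\kappa+\mathbf d)$. Perturb by $\alpha$ and transport by $U$. This gives an $\Omega$-linear contraction $(i',p',h')$ of $(L,\mathcal D)$ onto a complex $(\mathcal T,\nabla')$.

The cocycle $p'\Theta$ lies in $\Omega^+\mathcal T$. By minimality, its order one part is $\theta$ modulo $\hbar$. So we can write
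$$p'\Theta=\sum dt^a g_a,\qquad g_a\equiv e_a \pmod{(\hbar,t,dt)}.$$
The map $g:e_a\mapsto g_a$ is a degree zero automorphism with $g\theta=p'\Theta$. Then $\nabla=g^{-1}\nabla'g$ is flat and kills $\theta$.

We have $i'g\theta=\Theta-\mathcal Dh'\Theta$, with $h'\Theta\in\Omega^+L$. Write $h'\Theta=\xi\theta$ for an $\Omega$-linear map $\xi:\mathcal T\to L$ of degree $-1$. Then
$$\Phi=i'g+\mathcal D\xi+\xi\nabla$$
is an $\Omega$-linear homotopy equivalence with $\Phi\theta=\Theta$.

The one-form part of $\Phi\theta=\Theta$ gives $\Phi^0e_a=\hbar\partial_a\Psi$. The one-form part of $\nabla\theta=0$ gives
$$A^0e_a=-(-1)^{|t^a|}\sum_b\partial_a(\delta t^b)e_b=[\delta,\partial_a].$$

### Invariance

**Lemma 6.** *Let $(\nabla_1,\Phi_1)$ and $(\nabla_2,\Phi_2)$ be quantum superconnections over the same $(R,\delta)$, possibly for different backgrounds. Suppose $G:L_1\to L_2$ is an $\Omega$-linear chain map with $G\Theta_1-\Theta_2\in\mathcal D(\Omega^+L_2)$. Then $\nabla_2=g\nabla_1g^{-1}$ for an automorphism $g$ with $g\theta=\theta$.*

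*Proof.* Let $\tilde g$ be $G\Phi_1$ followed by a homotopy inverse of $\Phi_2$. All maps and homotopies are $\Omega$-linear, so $\tilde g\theta-\theta=\nabla_2\eta$ with $\eta\in\Omega^+\mathcal T$. Write $\eta=\xi\theta$ and put $g=\tilde g-\nabla_2\xi-\xi\nabla_1$. This is a chain map with $g\theta=\theta$. The one-form part of that equation gives $g^0=1$, so $g$ is invertible. ∎

Taking $G=1$ proves uniqueness for fixed $\Pi$. A quasi-isomorphism $(\sigma,\chi)$ sends $\Pi$ to a minimal solution $\sigma\Pi$, and we take $G=\chi$. The objects $L,\Theta,\mathcal T,\theta$ are natural under changes of coordinates. By Proposition 5, only gauge moves remain.

Let $U_2=e^{\beta/\hbar}U_1e^{c/\hbar}$ with $\beta=d_Pb$. Since $c\in I[[t]]$, the operator $e^{c/\hbar}$ is an automorphism of $C[[t,dt]]$ fixing $\varphi$. So $L_2=e^{\beta/\hbar}L_1$ and $\Psi_2=e^{\beta/\hbar}\Psi_1$. Put
$$G=\exp(\hbar^{-1}[\mathcal D,b])=\exp(\beta/\hbar+db).$$
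This operator commutes with $\mathcal D$. Also $G=e^{\beta/\hbar}e^\gamma$, where $\hbar\gamma=(-\beta)*(\beta+\hbar\,db)$.

Every surviving term of this series contains $\hbar\,db$, so $\gamma\in\Omega^+P[[t,dt]]$. Hence $GL_1\subset L_2$ and $G\Psi_1-\Psi_2\in\Omega^+L_2$. Applying $\mathcal D$ gives the hypothesis of Lemma 6. ∎

## 4. Proof of Theorem 2

We work with power series whose coefficients are Laurent series in $\hbar$. Such a series is *regular* if it contains no negative power of $\hbar$. We write $O(\hbar^j)$ for a series containing **only powers $\hbar^l$ with $l\le j$**. A regular $O(\hbar^j)$ is thus a polynomial in $\hbar$ of degree at most $j$.

We use formal Birkhoff factorization. An operator-valued series $M$ with constant term $1$ factors uniquely as $M=Sg$, where $S=1+O(\hbar^{-1})$, $g$ is regular, and both have constant term $1$. Indeed, in order $n$ the equation is
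$$S_n+g_n=M_n-\sum_{0<j<n}S_jg_{n-j},$$
and we split the right side into its polar and regular parts.

### Coordinates

Start with the solution of Proposition 5 and put $T=\hbar\,p(\Psi-\varphi)$. Then
$$(\kappa+\delta)T=0.\tag{5}$$
The linear term of $T$ is $t$. Its order $n$ term has coefficients in $\hbar^{1-n}\Lambda$.

Substitute $t\mapsto t+f_2+f_3+\cdots$, with $f_n$ regular of order $n$. The new order $n$ term of $T$ is $f_n$ plus terms depending only on $f_2,\dots,f_{n-1}$. Choose $f_n$ to cancel their regular part. After transporting $\Pi$ and $\delta$, we have
$$T=t+O(\hbar^{-1}),\tag{6}$$
and the preceding properties of $T$ still hold.

### Gauge

Choose a quantum superconnection $(\nabla,\Phi)$ by Theorem 1. The matrix $M=p\Phi$ has entries in $k((\hbar))[[t,dt]]$ and satisfies
$$(\kappa+\mathbf d)M=M\nabla,\qquad M\theta=dT.$$
The second equation shows that its constant term is $1$. Factor $M=Sg$. By (6),
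$$g\theta=S^{-1}dT=\theta+O(\hbar^{-1}).$$
The left side is regular, so $g\theta=\theta$. Therefore $(g\nabla g^{-1},\Phi g^{-1})$ is again a quantum superconnection, and we replace $(\nabla,\Phi)$ by it. Now
$$\nabla=S^{-1}(\kappa+\delta+\hbar d)S,\qquad S\theta=dT,\qquad S^{\pm1}=1+O(\hbar^{-1}).\tag{7}$$

### The bounds

The zero-form part of $S$ satisfies $S^0e_a=\partial_aT$. By the chain rule $\delta T=S^0(\delta t)$, so (5) becomes
$$\delta t=-(S^0)^{-1}\kappa T.\tag{8}$$
Since $\kappa=O(\hbar^\nu)$, equations (6) and (8) give $\delta t=-\kappa t+O(\hbar^{\nu-1})$, with linear part $-\kappa t$. As $\delta t$ is regular, (a) follows.

By (7),
$$A=S^{-1}\kappa S+S^{-1}\delta(S)+\hbar S^{-1}d(S).$$
The first term is $\kappa+O(\hbar^{\nu-1})$. The second is $O(\hbar^{\nu-1})$, because the coefficients of $\delta$ are $O(\hbar^\nu)$ and $\delta(S)=\delta(S-1)$. The third is $O(\hbar^0)$. As $A$ is regular, (b) follows.

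For (c), give $\hbar$ and each $t^a$ weight one. All terms of $T$ have weight at least $1$. Hence all terms of $S^0$ and of its inverse have weight at least $0$. The entries of $\kappa$ have weight at least $\rho$. Now (8) gives (c).

### Optimality

Let $V$ be a finite-dimensional local graded commutative algebra. Let $q$ be a differential operator of order at most $n+1$ and degree one, with $q^2=0$ and $q(1)=0$. Put
$$P_V=\Big\{\sum_{j\ge0}\hbar^ja_j:\ a_j\text{ a differential operator on }V\text{ of order}\le j\Big\}.$$
Then $B(V,\hbar^nq)=(P_V,\hbar^{n+1}q,V[[\hbar]],1)$ is a background with $Q=\hbar^nq$.

For $n\geq1$ take $V=k[x,\eta]/(x^{n+2},x\eta)$, with $|x|=0$ and $|\eta|=1$. Let $q$ send $x^{n+1}$ to $\eta$ and all other monomials to zero. The maximal ideal kills $\eta$ and its $(n+2)$-nd power vanishes, so $q$ has order at most $n+1$. Here $H=V$ and $D=\Lambda^{n+1}\oplus\Lambda/\hbar^n$.

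Let $\Pi$ be multiplication by $t=\sum_{j=0}^{n+1}t_jx^j+t_\eta\eta$. The master equation is $\delta t=-\hbar e^{-t/\hbar}Qe^{t/\hbar}$. It gives $\delta t_j=0$ and
$$-\delta t_\eta=\hbar^{n+1}[x^{n+1}]\exp\Big(\sum_{j\ge1}t_jx^j/\hbar\Big)=\sum_{l=1}^{n+1}\frac{\hbar^{n+1-l}}{l!}\sum_{\substack{j_1+\dots+j_l=n+1\\ j_1,\dots,j_l\ge1}}t_{j_1}\cdots t_{j_l}.$$

Modulo $\hbar^n$ there is no linear term. So modulo $\hbar^n$ a change of coordinates acts on the quadratic term by an invertible linear transformation. That term is a nonzero multiple of $\hbar^{n-1}$.

By Proposition 5, $\hbar^{n-1}$ therefore occurs in the quadratic part of $\delta$ for every minimal solution. By Theorem 1 it also occurs in the linear part of $A^0$. Finally, $\delta|_{\hbar=0}$ has order exactly $n+1$, in any coordinates. ∎

## 5. Proof of Theorem 3

### Removing $\hbar$ from $Q$ and $\varphi$

Since $\delta=0$, we have $\kappa=0$. Then $C=iH[[\hbar]]\oplus hC\oplus QhC$, and $Q:hC\to QhC$ is an isomorphism. Write each summand in the form $X[[\hbar]]$, compatibly with $Q$. This identifies $C$ with $V[[\hbar]]$ so that $Q$ does not depend on $\hbar$.

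We may also assume $\varphi\in V$. If $H=0$, then $\varphi\in QhC$, and we choose the corresponding $X$ to contain it. If $H\ne0$, the unit $\varphi_0$ of $V$ is not exact. Choose a chain map $\lambda:V\to k$ with $\lambda\varphi_0=1$, and move $V$ by the chain automorphism $1+(\varphi-\varphi_0)\lambda$.

From now on $(i,p,h)$ is a contraction of $V$ onto $H$ defined over $k$.

### Factorization at chain level

Let $u$ be any finite set of graded variables. Let $\tau\in V[[u]]$ have degree zero and no constant term. There is a unique $x\in C[[u]]$ without constant term such that $U=e^{sx/\hbar}$ satisfies
$$\Psi=U\varphi=\varphi+\hbar^{-1}\tau+\hbar^{-2}F(\tau)+O(\hbar^{-3})\tag{9}$$
for some $F(\tau)\in V[[u]]$. Indeed, the order $n$ term of $\hbar(\Psi-\varphi)$ is $x_n$ plus terms in the earlier $x_j$, and (9) prescribes its regular part.

This recursion uses only $k$-multilinear operations. So $F(\tau)=\sum_{n\ge2}\mu_n(\tau,\dots,\tau)/n!$ for symmetric maps $\mu_n$ independent of $u$. The quadratic term of $F$ is $\tau^2/2$, so $\mu_2$ is the product of $V$.

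Factor $U=Sg$ in $\operatorname{End}(V)((\hbar))[[u]]$, and write $S=1+\hbar^{-1}Z+O(\hbar^{-2})$. The module $L_\tau=U\cdot C[[u]]=S\cdot C[[u]]$ has the following property.

> $(\star)$ If $\psi\in L_\tau$ and $\psi=v+O(\hbar^{-1})$ with $v\in V[[u]]$, then $\psi=Sv$.

This holds because $S^{-1}\psi$ is regular and equals $v+O(\hbar^{-1})$.

As in §3, $L_\tau$ is stable under $P$, hence under $\hbar Q$, and it is stable under each $\hbar\,\partial/\partial u$. Neither fact needs the master equation. Apply $(\star)$ to $\Psi$, to $\hbar Q\Psi$, and to $\hbar$ times the derivatives of $\Psi$ and of $Sv$ for $v\in V$. With $\omega=dZ$, we obtain
$$\Psi=S\varphi,\qquad\hbar Q\Psi=SQ\tau,\qquad\hbar\,d\Psi=S\,d\tau,\qquad\hbar\,dS=S\omega.\tag{10}$$

These equations give the hypercommutative structure.

- The third gives $dF=Z\,d\tau$. Applied to $\tau+u'v$ with a new variable $u'$, it gives $Z=F'(\tau)$. So $\omega$ is $\circ_\tau$-multiplication by $d\tau$.
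- Applying $d$ to the fourth gives $\omega^2=0$. So all multiplication operators commute, and the commutative product $\circ_\tau$ is associative.
- The first gives $Z\varphi=\tau$, so $\varphi$ is a unit.
- The second gives $QF=F'(\tau)Q\tau$, so $Q$ is a derivation of every $\mu_n$.

### The superconnection

Take $\tau=it$. Then $Q\Psi=0$ by (10), so $\Pi=sx$ is a minimal solution with $\delta=0$. It is versal by Proposition 5.

By §3, $Q$ now preserves $L_\tau=C_\Pi$, so $(\star)$ gives $QS=SQ$. Therefore
$$S^{-1}\mathcal DS=Q+\hbar d+\omega .$$
Perturb the contraction $(i,p,h)$ by $\omega$. We obtain $\nabla=\hbar d+A$, with $A$ given by (1), and
$$\Phi^n=S(-h\omega)^ni .$$
Applying $d$ to the third equation of (10) gives $\omega\,i\theta=0$. Hence $\nabla\theta=0$ and $\Phi\theta=S\,i\theta=\Theta$. So $(\nabla,\Phi)$ is a quantum superconnection.

Consider the Hodge decomposition
$$C_\Pi=S(iH)[[\hbar,t]]\oplus S(hV)[[\hbar,t]]\oplus S(QV)[[\hbar,t]].$$
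The first summand is spanned by the $\Phi^0e_a=\hbar\partial_a\Psi$. For $n\ge1$, the coefficients of $\Phi^n$ lie in the second summand, which $Q$ maps isomorphically onto the third. These conditions determine the solution of the recursion $\mathcal D\Phi=\Phi\nabla$ uniquely. So $\nabla$ is the superconnection that [PTT] assigns to $\Pi$ and this decomposition.

None of $i,p,h,\omega$ involves $\hbar$, so neither does $A$. The flatness equation $\hbar\,dA+A\cdot A=0$ therefore splits into its two terms. ∎

## 6. Proof of Theorem 4

By [Hi], dg algebras over an operad in characteristic zero form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations. A *cell algebra* is one built by successively adjoining free generators whose differentials lie in the earlier part.

We use two consequences. Every algebra receives a quasi-isomorphism from a cell algebra. A map out of a cell algebra can be transported along any zigzag of quasi-isomorphisms of the target, without changing the map on cohomology.

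### 6.1 The counterexample

Let $\mathfrak f$ be the free Lie algebra on $a,b,c$, graded by word length, which we call weight. Put
$$r=[[a,b],[a,c]]\neq0,\qquad\mathfrak g=\mathfrak f/(r).$$
Let $\mathrm{CE}$ denote Chevalley–Eilenberg cochains on the weight-graded dual. Let $V$ be $\mathrm{CE}(\mathfrak g)$ modulo weights at least five.

The cohomology of $\mathrm{CE}(\mathfrak f)$ is $k\oplus\mathfrak f_1^*$. The subcomplex $\mathrm{CE}(\mathfrak g)$ agrees with $\mathrm{CE}(\mathfrak f)$ in weights at most three. In weight four the quotient is one-dimensional and lies in degree one. Hence
$$H=H(V)=k\oplus H^1\oplus kz,$$
where $H^1$ has dimension three and weight one, and $z$ has degree two and weight four. All products of positive degree classes vanish.

Let $V'$ be the algebra $H$ with zero differential. Consider the backgrounds $B(V,Q)$ and $B(V',0)$ of §4, with $n=0$. Both are smooth formal.

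**They are not quasi-isomorphic.** A zigzag of backgrounds would give, modulo $\hbar$, a zigzag of commutative dg algebras from $V$ to $V'$. The algebra $\mathrm{CE}(\mathfrak g)$ is a cell algebra, and its map to $V$ is nonzero on $H^2$. So there would be a map $\mathrm{CE}(\mathfrak g)\to V'$ that is nonzero on $H^2$. This is impossible: $\mathrm{CE}(\mathfrak g)$ is generated in degree one, and products of degree one elements of $V'$ vanish.

**Their superconnections agree.** Choose a weight-preserving contraction of $V$, and let $s(v)$ be multiplication by $v$. In §5 we then get $U=S=e^{it/\hbar}$, and $\omega$ is multiplication by $i\theta$. For both backgrounds $A^1$ is multiplication by $\theta$ in $H$. For $V'$ all higher $A^n$ vanish. We show the same for $V$.

For $n\ge2$, the terms of (1) with an input equal to $1$ vanish, because $hi=0$, $h^2=0$ and $ph=0$. By weight, the only remaining possibility is $A^3$ with all four inputs in $H^1$. The corresponding $dt^a$ have degree zero. So it suffices to prove
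$$p\big(w\cdot h(w\cdot h(w\cdot v))\big)=0\qquad\text{for all }w,v\in H^1.\tag{11}$$

The classes $w,v$ are pulled back along a weight-preserving map from $\mathfrak f$ to a free Lie algebra $\mathfrak f'$ on two generators. This map kills $r$, since $\mathfrak f'_2$ is one-dimensional. So it induces $\mathrm{CE}(\mathfrak f')\to V$.

Since $H^2(\mathfrak f')=0$ and $w^2=0$, we can successively solve
$$wv=Q\alpha_2,\qquad w\alpha_2=Q\alpha_3,\qquad w\alpha_3=Q\alpha_4$$
in $\mathrm{CE}(\mathfrak f')$, with $\alpha_j$ of degree one and weight $j$. Map these elements to $V$. There $Q$ is injective on degree one elements of weight at least two. Hence $h(wv)=\alpha_2$ and $h(w\alpha_2)=\alpha_3$. The left side of (11) is then $pQ\alpha_4=0$. This proves (a). ∎

### 6.2 Reconstruction

Let $(W,Q,F,e)$ be a unital dg hypercommutative algebra. We use formal functions of $\tau\in W$, that is, sequences of symmetric multilinear maps.

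Put $Z=F'(\tau)$ and $\omega=dZ$. Since $d\omega=0$ and $\omega^2=0$, the equation $\hbar\,dS=S\omega$ has a unique solution with $S(0)=1$. It has the form $S=1+\hbar^{-1}Z+O(\hbar^{-2})$.

For $a\in\operatorname{End}(W)[[\hbar]]$, write $S^{-1}aS=\sum_j\hbar^ja_j(\tau)$. Then
$$da_{j-1}(\tau)+[\omega,a_j(\tau)]=0.\tag{12}$$
Let $\mathcal P(W)$ be the algebra of those $a$ for which $S^{-1}aS$ is regular. Put
$$K_a=a_0(\tau)-\big(a_0(\tau)e\big)\circ_\tau(-).$$

We claim that $a\in\mathcal P(W)$ if and only if $K_a=0$. If $a\in\mathcal P(W)$, then (12) shows that $a_0(\tau)$ commutes with all multiplications, so it is itself a multiplication. Conversely, if $K_a=0$, then $da_{-1}=0$. As $a_j(0)=0$ for $j<0$, (12) gives successively $a_{-1}=a_{-2}=\dots=0$.

Thus $a\mapsto a_0(\tau)$ is a homomorphism from $\mathcal P(W)$ to a commutative algebra, with kernel $\hbar\mathcal P(W)$. Also $\hbar Q\in\mathcal P(W)$, since $[Q,Z]$ is multiplication by $Q\tau$. So
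$$\mathcal B(W)=(\mathcal P(W),\hbar Q,W[[\hbar]],e)$$
is a background.

If $V$ comes from $B$ as in §5, then $S^{-1}aS=gU^{-1}aUg^{-1}$ is regular for every $a\in P$. This gives a quasi-isomorphism $B\to\mathcal B(V)$ that is the identity on $C$. In particular, $\mathcal P(V)e=V[[\hbar]]$.

**Lemma 7.** *Let $f:W\to V$ be a surjective morphism, with $W$ free as a graded unital hypercommutative algebra. Let $a'\in\mathcal P(V)$ and $x\in W$ be homogeneous of the same degree, with $a'e\equiv fx$ modulo $\hbar$. Then some $a\in\mathcal P(W)$ satisfies $fa=a'f$ and $ae\equiv x$ modulo $\hbar$.*

*Proof.* The deformation below is an instance of the infinitesimal Givental action; compare [KMS].

Choose $b\in\operatorname{End}(W)[[\hbar]]$ with $fb=a'f$ and with constant term $\mu_2(x,-)$. Then $K=K_b$ satisfies
$$K(0)=0,\qquad Ke=0,\qquad fK=0.$$
Moreover $[\omega,dK]=0$. For the term $b_0(\tau)$ this follows from (12) and $\omega^2=0$. For the multiplication term $M$ it follows by differentiating $[\omega,M]=0$.

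Adjoin $\varepsilon$ with $\varepsilon^2=0$ and degree $-|b|$. Put $\tilde Z=Z+\varepsilon K$ and $\tilde\omega=d\tilde Z$. Then $\tilde\omega^2=0$ and $\tilde Ze=\tau$, so
$$d(\tilde Z\,d\tau)=\tilde\omega^2e=0.$$
By the formal Poincaré lemma $\tilde Z=\tilde F'$, and $\tilde F$ is a unital hypercommutative structure on the graded space $W[\varepsilon]$. Since $fK=0$, the map $f$ is a morphism from it to the undeformed algebra $V[\varepsilon]$.

By freeness there is a morphism of graded algebras $1+\varepsilon c:W\to(W[\varepsilon],\tilde F)$ fixing the generators. It satisfies $ce=0$. It also satisfies $fc=0$, since $f(1+\varepsilon c)$ and $f$ agree on generators. Differentiating $\tilde F(\tau+\varepsilon c\tau)=(1+\varepsilon c)F(\tau)$ gives
$$K=[c,Z]-(c\tau)\circ_\tau(-)=K_{\hbar c}.$$
So $a=b-\hbar c$ has $K_a=0$ and is the required lift. ∎

Now suppose the algebras $V,V'$ of $B,B'$ are connected by quasi-isomorphisms. Choose a cell algebra $W$ with quasi-isomorphisms $f:W\to V$ and $f':W\to V'$. After adjoining pairs of free generators $w,Qw$, we may assume that both are surjective.

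Let $P_f\subset\mathcal P(W)$ consist of the operators preserving $(\ker f)[[\hbar]]$. It is $\hbar$-adically complete and contains $\hbar Q$. Since $P_f\cap\hbar\mathcal P(W)=\hbar P_f$, the quotient $P_f/\hbar P_f$ is commutative. Passing to the induced operator gives a homomorphism $P_f\to\mathcal P(V)$.

By Lemma 7 and completeness, $P_fe=W[[\hbar]]$. We therefore have quasi-isomorphisms
$$B\longrightarrow\mathcal B(V)\longleftarrow(P_f,\hbar Q,W[[\hbar]],e)\longrightarrow\mathcal B(W).$$
The same construction with $f'$ connects $B'$ to $\mathcal B(W)$. This proves (b). ∎
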